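\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\hd}{\hat\partial}
\newcommand{\hn}{\hat\nabla}

\title{\textbf{Carrollian hydrodynamics as a limit of relativistic flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that solutions of relativistic hydrodynamics converge to Carrollian fluids when the velocity of light $c$ vanishes, in any dimension and on arbitrary compact, curved and time-dependent spaces. For every symmetric hyperbolic theory of dissipative fluids, the relativistic flow exists at small $c$ on any finite time interval on which its Carrollian counterpart does, and has an asymptotic expansion in $c^2$ to all orders. For analytic data the expansion converges, and hyperbolicity is not needed. The behaviour postulated in the existing derivations is thus obtained from the dynamics. A second limit, at fixed speed of sound, yields a well-posed system of Carrollian waves in any dimension. We further determine which Carrollian fluids come from matter obeying the dominant energy condition. For perfect fluids, we show that all admissible weak solutions converge strongly to one Carrollian flow, shocks and vacuum included. As applications, we find the closed Carrollian equations of Israel--Stewart fluids, and the sharp condition on the speed of sound for the limit to be uniform in time on an inflating space.
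\end{abstract}

\tableofcontents

\section{Introduction}

Carrollian fluids obey two scalar and two vector equations. These were derived on general backgrounds by Ciambelli, Marteau, Petkou, Petropoulos and Siampos \cite{CMPPS}, who inserted a prescribed small-$c$ behaviour in the relativistic conservation laws and collected powers of $c$. This procedure tells what the limit must satisfy if it exists and has the assumed form. It does not tell whether a relativistic flow behaves in this way, or even whether it survives for a finite time as $c\to0$. The authors of \cite{CMPPS} point out that their equations depend on the ansatz, and leave its justification open.

The subject has grown considerably since. The equations have been related to Carrollian symmetries and extended to other currents and hydrodynamic frames \cite{CM,PPRS,FJ,dB,AH}. Subleading orders in $c^2$ were worked out in \cite{KMSS}, and a kinetic theory of branes on flat space was proposed in \cite{CFPV}. Rigorous results on the Cauchy problem were obtained in \cite{APST1,APST2,PST}, for a particular closure in one flat space dimension. Wherever these works take $c\to0$, they do so formally. Convergence theorems are available for the Galilean limit (see \emph{e.g.} \cite{Oliynyk,CS}), but to our knowledge there is none for Carrollian fluids.

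Our purpose is to establish the Carrollian limit for solutions, with the same generality in dimension and local geometry as in \cite{CMPPS}. There are four results.
\begin{enumerate}
\item For a large class of viscous and heat-conducting fluids, the expansion in $c^2$ is a property of the solution, once it is imposed on the initial data. It holds to all orders, requires no smallness of the data, and converges in the analytic case (Theorem \ref{main}).
\item The system of \cite{APST1,APST2} has a symmetric hyperbolic extension to any dimension and any volume-preserving background. This extension is the limit of relativistic perfect fluids at fixed speed of sound (Theorem \ref{sound}).
\item With no constitutive relation and no ansatz, the dominant energy condition forces subsequential convergence and removes two of the four equations. A converse holds (Theorem \ref{dec}).
\item For perfect fluids, convergence extends to all admissible weak solutions of finite energy, with a rate set by the regularity of the data (Theorem \ref{weak}).
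\end{enumerate}

The analytic tools are classical: energy estimates \cite{Kato,Majda,Taylor}, Cauchy's majorants, and the relative entropy of Dafermos and DiPerna \cite{Dafermos,DiPerna}. What makes them applicable is a choice of variables in which the dynamics of a general fluid is regular at $c=0$, although the metric degenerates there. The resulting series is akin to the long-wavelength expansion used in cosmology \cite{SB}.

We describe the backgrounds and the fluids in Sec.~\ref{setup}, and analyze the limit in Sec.~\ref{limit}. Section~\ref{examples} contains examples, which also show that several of the statements cannot be improved. The connection, two existence lemmas and the relative-energy estimates are worked out in the appendices.

\section{Relativistic fluids in Randers--Papapetrou backgrounds}\label{setup}

We first recall the exact conservation laws and the Carrollian equations. We then specify the relativistic theories under consideration and put them in a form suited to small $c$.

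\subsection{From the conservation laws \dots}

Let $\Sp$ be a compact $d$-dimensional manifold without boundary. On the slab $[0,t_*]\times\Sp$ we consider the metric
\begin{equation}\label{RP}
g=-c^2\left(\Omega\,\dd t-b_i\,\dd x^i\right)^2+a_{ij}\,\dd x^i\dd x^j ,
\end{equation}
where $\Omega>0$, $b_i$ and $a_{ij}$ are arbitrary smooth functions of $(t,\mathbf x)$, independent of $c$. Latin indices are moved with $a_{ij}$. Following \cite{CMPPS}, we introduce
\begin{equation}
\begin{gathered}
n=\frac1\Omega\partial_t,\qquad \hd_i=\partial_i+b_i n,\qquad
K_{ij}=\frac12\,n\,a_{ij}=\xi_{ij}+\frac{\theta}{d}\,a_{ij},\\
\varphi_i=\frac1\Omega\left(\partial_tb_i+\partial_i\Omega\right),\qquad
\varpi_{ij}=\partial_{[i}b_{j]}+b_{[i}\varphi_{j]},
\end{gathered}
\end{equation}
with $\xi_{ij}$ traceless. The derivative $\hn_i$ is built like the Levi--Civita derivative of $a_{ij}$, with $\hd_i$ in place of $\partial_i$; its coefficients are $\hat\gamma^k_{ij}$. The metric-compatible time derivative is $\hat D_tV^i=nV^i+K^i{}_jV^j$.

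Any symmetric energy--momentum tensor can be decomposed as
\begin{equation}\label{decomp}
T^{\mu\nu}\partial_\mu\otimes\partial_\nu=\frac1{c^2}\left(E\,n\otimes n+S^i\big(n\otimes\hd_i+\hd_i\otimes n\big)\right)+T^{ij}\,\hd_i\otimes\hd_j .
\end{equation}
With the connection given in App.~\ref{conn}, its conservation reads, exactly in $c$,
\begin{align}
(n+\theta)E+(\hn_i+2\varphi_i)S^i+K_{ij}T^{ij}&=0,\label{exE}\\
c^{-2}(n+\theta)S_j+(\hn_i+\varphi_i)T^i{}_j+\varphi_jE+2S^i\varpi_{ij}&=0.\label{exS}
\end{align}
The ansatz of \cite{CMPPS} amounts to
\begin{equation}\label{ansatz}
E=e+\Or(c^2),\qquad S^i=\Pi^i+c^2P^i+\Or(c^4),\qquad T^{ij}=-\frac{\Sigma^{ij}}{c^2}+\Pi^{ij}+\Or(c^2).
\end{equation}
It leads to the vanishing of
\begin{equation}\label{carroll}
\begin{aligned}
\mathcal F&=\Sigma^{ij}K_{ij},\\
\mathcal E&=-(n+\theta)e-(\hn_i+2\varphi_i)\Pi^i-K_{ij}\Pi^{ij},\\
\mathcal H_j&=(n+\theta)\Pi_j-(\hn_i+\varphi_i)\Sigma^i{}_j,\\
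\mathcal G_j&=(n+\theta)P_j+(\hn_i+\varphi_i)\Pi^i{}_j+\varphi_je+2\Pi^i\varpi_{ij}.
\end{aligned}
\end{equation}
These are the four Carrollian equations, written in terms of momenta as in \cite{CM,PPRS}. In the variables of \cite{CMPPS}, $\Sigma^{ij}$ is the singular viscous stress and $\Pi^i=Q^i-\Sigma^{ij}\beta_j$, where $\beta_i$ is the inverse velocity and $Q^i$ the leading heat current. When $\Sigma^{ij}$ and $Q^i$ vanish,
\begin{equation}\label{dict}
e=\varepsilon,\qquad \Pi_{ij}=p\,a_{ij}-\Xi_{ij},\qquad P_j=w\beta_j-\Xi_{jk}\beta^k+\pi_j ,
\end{equation}
with $w=\varepsilon+p$, $\Xi_{ij}$ the finite viscous stress and $\pi_j$ the subleading heat current.

\subsection{\dots\ to closed theories}\label{theories}

From now on, spacetime indices are moved with $\tilde g=g/c^2$. This metric has the same connection as $g$, and makes the fluid velocity $u$ a unit vector. Since $\tilde g$ measures lengths in units of time, $c$ disappears from the relativistic laws unless it is put by hand in their coefficients.

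\subsubsection*{The class of fluids}

The state of the fluid is $Y=(u,Z)$, where $Z$ is a finite collection of scalars and of tensors transverse to $u$. Typical entries of $Z$ are the temperature, chemical potentials, the heat current and the viscous stress. For a vector $X$ we set $D_XY=(\nabla_Xu,\nabla_XZ)$, with all indices projected transversally to $u$. Let $r_A$, $A=1,\dots,d$, be an orthonormal frame transverse to $u$. We consider equations of the form
\begin{equation}\label{theory}
M(Z)\,D_uY+N^A(Z)\,D_{r_A}Y=I(Z).
\end{equation}
The square matrices $M$, $N^A$ and the source $I$ are smooth functions of the components of $Z$ in this frame, and possibly of $c^2$. They are covariant under $O(d)$. For even $d$, covariance under $SO(d)$ is enough, so that Hall terms are allowed. The energy--momentum tensor is
\begin{equation}\label{weight}
T^\mu{}_\nu=c^{-2m}\,\mathcal T^\mu{}_\nu(u,Z;c^2),\qquad m=0\ \text{or}\ 1,
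\end{equation}
where $\mathcal T$ is a smooth covariant function, and its conservation is assumed to follow from \eqref{theory}. The value $m=0$ describes finite viscosities and a thermal conductivity of order $c^2$. The value $m=1$ makes room for the viscosities of order $c^{-2}$ considered in \cite{CMPPS}.

We call a state \emph{regular} if $M$ is invertible there at $c=0$. We call it \emph{hyperbolic} if, in its neighbourhood and for small $c$, $M$ and $N^A$ are symmetric and $M$ is positive. Perfect fluids and the dissipative theories of Geroch and Lindblom \cite{GL1,GL2} have the symmetric form. Israel--Stewart fluids \cite{IS} are of the form \eqref{theory} and will be treated in Sec.~\ref{exIS}.

\subsubsection*{Variables regular at vanishing $c$}

Let $\hat\ee_A=\hat\ee_A^{\,i}\hd_i$ be a local frame, orthonormal for $a_{ij}$, with $\hat D_t\hat\ee_A=0$. Then $\ee_0=n$ and $\ee_A=c\,\hat\ee_A$ are orthonormal for $\tilde g$. We write
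\begin{equation}\label{boost}
u=\gamma\,\ee_0+v^A\ee_A,\qquad r_A=v_A\,\ee_0+\Big(\delta_A^B+\frac{v_Av^B}{1+\gamma}\Big)\ee_B,\qquad \gamma=\sqrt{1+v^2},
\end{equation}
and denote by $z$ the components of $Z$ in the frame $r_A$. The unknown $y=(v,z)$ is a collection of time-dependent tensors on $\Sp$. The inverse velocity of \cite{CMPPS} is $\beta=v/(c\gamma)$.

In these variables,
\begin{equation}
D_XY=\mathcal J(y)\,X(y)+\text{terms linear in the connection of the frame }\ee_0,\ee_A .
\end{equation}
The matrix $\mathcal J$ is block triangular. Its diagonal blocks are $\delta_{AB}-v_Av_B/(\gamma(1+\gamma))$ and the identity, and its off-diagonal block is the Thomas--Wigner rotation acting on $z$. Hence $\mathcal J$ is invertible, and equals the identity at $v=0$. The connection coefficients are polynomials in $c$, see \eqref{frameconn}, and every spatial derivative in $u(y)$ or $r_A(y)$ carries a factor $c$. Multiplying \eqref{theory} by the transpose of $\mathcal J$, we therefore obtain
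\begin{equation}\label{reduced}
B^0(t,\mathbf x,y,c)\,\partial_ty+c\,B^i(t,\mathbf x,y,c)\,\partial_iy=f(t,\mathbf x,y,c),
\end{equation}
\begin{equation}
\Omega B^0=\mathcal J^{\mathrm T}\big(\gamma M+v_AN^A\big)\mathcal J+c\,b_iB^i .
\end{equation}
This system has three properties.
\begin{itemize}
\item Its coefficients extend smoothly through $c=0$. They are analytic if the theory and the background are.
\item The matrices $B^0$, $B^i$ are symmetric if $M$, $N^A$ are, and $\Omega B^0=M$ at $v=0$, $c=0$.
\item It is invariant under $(c,y)\to(-c,\mathsf Py)$, where $\mathsf P$ changes the sign of the tensors of odd rank. Indeed, this operation reverses $\ee_A$ and $r_A$ but leaves $g$, $u$ and $Z$ unchanged, and \eqref{theory} is covariant under $r_A\to-r_A$.
\end{itemize}

At $c=0$ and $v=0$, Eq.~\eqref{frameconn} gives $D_uY=(0,\hat D_tz)$ and $D_{r_A}Y=(K_A{}^B,0)$. The system becomes
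\begin{equation}\label{ode}
M(\bar z)\,\big(0,\hat D_t\bar z\big)+N^A(\bar z)\,\big(K_A{}^B,0\big)=I(\bar z).
\end{equation}
If $\bar z$ has no odd-rank part, the odd part of \eqref{ode} holds identically by covariance. At regular states, what remains is an ordinary differential equation in $t$ for the even-rank tensors, one at each point of $\Sp$.

\section{Fluid dynamics at vanishing velocity of light}\label{limit}

We now turn to solutions. We treat smooth flows first, in two different regimes, and then remove the smoothness assumption.

\subsection{Dissipative fluids to all orders}

We prescribe at $t=0$ data $y_0(\mathbf x,c)$, smooth in both arguments, such that
\begin{equation}\label{data}
y_0(\mathbf x,-c)=\mathsf P\,y_0(\mathbf x,c).
\end{equation}
For instance, the scalars and the stress may be arbitrary and independent of $c$, while $v$ and the heat current are $c$ times arbitrary vector fields.

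\begin{theorem}\label{main}
Let $\bar z$ be the even-rank solution of \eqref{ode} with data $z_0(\mathbf x,0)$, and assume that it exists on $[0,t_*]\times\Sp$.
\begin{enumerate}
\item[(a)] Suppose that all its states are hyperbolic. Then there is $c_0>0$ such that, for $0<c<c_0$, the relativistic problem has a unique smooth solution on the whole slab. The even-rank components of $y$, and the odd-rank ones divided by $c$, have asymptotic expansions in powers of $c^2$. Truncating after the order $c^{2j}$ leaves an error $\Or(c^{2j+2})$ in every $C^\ell$ norm. The leading even-rank term is $\bar z$.
\item[(b)] Suppose only that its states are regular, and that the theory, the background and the data are real analytic. Then the same conclusions hold, with uniqueness among analytic solutions, and the expansions converge for $c<c_0$, uniformly on the slab.
\end{enumerate}
In both cases the energy--momentum tensor behaves as follows.
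\begin{enumerate}
\item[(c)] For $m=0$, the behaviour \eqref{ansatz} holds with $\Sigma^{ij}=\Pi^i=0$, and $\mathcal E=\mathcal G_j=0$.
\item[(d)] For $m=1$, it holds up to an extra term $e_{-1}/c^2$ in $E$, which obeys
\begin{equation}\label{heating}
(n+\theta)\,e_{-1}=\mathcal F .
\end{equation}
Thus \eqref{ansatz} is valid if and only if $e_{-1}$ vanishes initially and $\mathcal F$ vanishes on the slab. All four Carrollian equations are then satisfied.
\end{enumerate}
\end{theorem}

\begin{proof}
The field $\bar y=(0,\bar z)$ solves \eqref{reduced} at $c=0$, and $\Omega B^0=M(\bar z)$ along it. In case (a), Lemma \ref{smooth} of App.~\ref{lemmas} gives a solution which is smooth in $(t,\mathbf x,c)$ for $|c|<c_0$. In case (b), we multiply \eqref{reduced} by $(B^0)^{-1}$, and Lemma \ref{analytic} gives a solution which is a convergent power series in $c$. By \eqref{data} and the invariance of the system, $\mathsf Py(t,\mathbf x,-c)$ solves the same Cauchy problem as $y(t,\mathbf x,c)$, so the two coincide. Even-rank components are therefore even in $c$, and odd-rank components are odd. Taylor's formula at $c=0$ proves (a) and (b).

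By \eqref{decomp} and \eqref{weight}, the components $00$, $0A$ and $AB$ of $\mathcal T$ in the frame $\ee_0,\ee_A$ are $c^{2m}E$, $c^{2m-1}S^A$ and $c^{2m}T^{AB}$. They are smooth covariant functions of $y$ and $c^2$, hence respectively even, odd and even in $c$. It follows that $c^{2m}E$, $c^{2m-2}S^i$ and $c^{2m}T^{ij}$ have expansions in non-negative powers of $c^2$, which can be differentiated term by term. Inserting these in \eqref{exE} and \eqref{exS} gives (c) and (d).
\end{proof}

The expansion is computable. Since spatial derivatives in \eqref{reduced} carry a factor $c$, each coefficient after $\bar z$ solves a linear ordinary differential equation in $t$, with a source made of the previous ones. In particular, the order $c$ determines $\beta_i$ and the heat current for as long as $\bar z$ exists and is regular. The Carrollian limit of any theory \eqref{theory} is thus a closed system with a unique solution.

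Part (b) extends to quasilinear theories of second order in which the coefficient of $D_u^2Y$ is invertible, such as the causal first-order hydrodynamics of \cite{BDN,Kovtun}. One adds $\partial_ty$ and $y_i=c\,\partial_iy$ to the unknowns. Since $\partial_ty_i=c\,\partial_i(\partial_ty)$, the enlarged system has again the form \eqref{reduced}, with the same invariance.

\subsubsection*{The status of the scalar constraint}

Part (d) explains the equation $\mathcal F=0$. The stress $\Sigma^{ij}$ is already fixed by \eqref{ode}, so that $\mathcal F=0$ is a condition on the background and on the data. When it fails, the work done by the stress drives the energy density to the order $c^{-2}$. The condition is restrictive. For the first-order law $\Sigma_{ij}=2\eta^{\mathrm C}\xi_{ij}+\zeta^{\mathrm C}\theta a_{ij}$ of \cite{CMPPS},
\begin{equation}
\mathcal F=2\eta^{\mathrm C}\xi_{ij}\xi^{ij}+\zeta^{\mathrm C}\theta^2 ,
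\end{equation}
and with non-negative viscosities $\mathcal F=0$ implies $\Sigma_{ij}=0$. Flows with $\Sigma_{ij}\neq0$ do exist for other closures. We exhibit some next, and others in Sec.~\ref{exIS}.

\subsection{Carrollian sound in any dimension}

In Theorem \ref{main} all characteristic speeds vanish with $c$. Consider instead a perfect fluid with equation of state
\begin{equation}\label{stiff}
p=\frac{\sigma}{c^2},\qquad \varepsilon=\varepsilon(\sigma),\qquad \sigma>0,\qquad\varepsilon'(\sigma)>0 .
\end{equation}
Its speed of sound $\varepsilon'(\sigma)^{-1/2}$ stays finite, and is therefore superluminal at small $c$. Here $\Sigma_{ij}=-\sigma a_{ij}$ and $\mathcal F=-\sigma\theta$, so we must assume $\theta=0$. We parametrize the velocity as $u=\gamma n+c^2\beta^i\hd_i$ with $\gamma=\sqrt{1+c^2\beta^2}$, which changes the previous $\beta^i$ only at order $c^2$. The equations $\mathcal E=\mathcal H_j=0$ will take the form
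\begin{equation}\label{waves}
\begin{aligned}
n\big(\varepsilon(\sigma)+\sigma\beta^2\big)+(\hn_i+2\varphi_i)(\sigma\beta^i)+\sigma K_{ij}\beta^i\beta^j&=0,\\
n(\sigma\beta_j)+(\hd_j+\varphi_j)\sigma&=0 .
\end{aligned}
\end{equation}
On the flat line, with $\varepsilon$ a power of $\sigma$, this is the system studied in \cite{APST1,APST2,PST}. In flat space of any dimension, it is a closure of the energy and continuity equations found in \cite{CFPV}.

\begin{theorem}\label{sound}
Let $\theta=0$. In any dimension, the system \eqref{waves} is symmetric hyperbolic in the domain
\begin{equation}\label{domain}
\sigma>0,\qquad |\beta+b|^2<\varepsilon'(\sigma),
\end{equation}
so that smooth data in this domain have a unique local smooth solution. Suppose that this solution remains smooth and in \eqref{domain} on $[0,t_*]$. Then, for small $c$, the relativistic fluid \eqref{stiff} with the same data exists on $[0,t_*]$. It has an asymptotic expansion in $c^2$ in every $C^\ell$ norm, whose leading term is the given solution. The behaviour \eqref{ansatz} and the four Carrollian equations hold, with $\Sigma_{ij}=-\sigma a_{ij}$, $\Pi^i=\sigma\beta^i$ and $e=\varepsilon+\sigma\beta^2$.
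\end{theorem}

\begin{proof}
Set $W=c^2w=\sigma+c^2\varepsilon$. From \eqref{koszul} with $\theta=0$, the expansion and the acceleration are
\begin{align}
\nabla_\mu u^\mu&=c^2\Big(\gamma^{-1}\beta^i\hat D_t\beta_i+(\hn_i+\varphi_i)\beta^i\Big),\\
\dot u_j&\equiv\tilde g(\nabla_uu,\hd_j)=\gamma\,n\beta_j+c^2\beta^i\hn_i\beta_j+\gamma^2\varphi_j+2c^2\gamma\beta^i\varpi_{ij}.
\end{align}
The relativistic equations are $u(\varepsilon)+w\nabla_\mu u^\mu=0$ and $W\dot u_j+\hd_j\sigma+\beta_j\,u(\sigma)=0$. We divide the first by $W$, and multiply the second by the positive matrix $\mu^{jk}=a^{jk}-c^2\beta^j\beta^k/\gamma^2$. Using $\mu^{jk}\beta_k=\beta^j/\gamma^2$, we find
\begin{equation}\label{sym}
\begin{aligned}
\frac{\varepsilon'}{W}\,u(\sigma)+\frac{\beta^k}{\gamma}\hat D_t\beta_k+(\hn_k+\varphi_k)\beta^k&=0,\\
W\mu^{jk}\dot u_k+\frac{\beta^j}{\gamma}\,n\sigma+a^{jk}\hd_k\sigma&=0 .
\end{aligned}
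\end{equation}
This system is symmetric in $(\sigma,\beta_k)$ and smooth in $c^2$. At $c=0$, the matrix multiplying $\Omega^{-1}\partial_t$ is
\begin{equation}
\begin{pmatrix}\varepsilon'/\sigma&\beta^k+b^k\\ \beta^j+b^j&\sigma a^{jk}\end{pmatrix},
\end{equation}
which is positive precisely in \eqref{domain}. Still at $c=0$, the second line of \eqref{sym} is the second line of \eqref{waves}. Adding $\sigma$ times the first line of \eqref{sym} to $\beta_j$ times the second gives the first line of \eqref{waves}. The two systems are therefore equivalent.

Lemma \ref{smooth} now provides the relativistic solution, smooth in $c$, and even in $c$ by uniqueness. The last statement follows from the exact expressions $E=\varepsilon+W\beta^2$, $S^i=W\gamma\beta^i$ and $T^{ij}=c^{-2}\sigma a^{ij}+W\beta^i\beta^j$.
\end{proof}

\subsection{The limit without constitutive relations}

We now drop smoothness and constitutive relations altogether. Let $\dd V=\Omega\sqrt a\,\dd t\,\dd^dx$. The identity $\Omega\sqrt a\,(\hn_i+\varphi_i)V^i=\partial_i(\Omega\sqrt aV^i)+\partial_t(\sqrt a\,b_iV^i)$ leads to the weak form of \eqref{exE} and \eqref{exS}:
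\begin{align}
&\int\Big(E\,n\psi+S^i\hd_i\psi-\big(\varphi_iS^i+K_{ij}T^{ij}\big)\psi\Big)\dd V
+\int_{t=0}\big(E+b_iS^i\big)\psi\sqrt a\,\dd^dx=0,\label{wE}\\
&\int\Big(\frac{S_j}{c^2}\,nX^j+T^i{}_j\hn_iX^j-\big(\varphi_jE+2S^i\varpi_{ij}\big)X^j\Big)\dd V
+\int_{t=0}\Big(\frac{S_j}{c^2}+b_iT^i{}_j\Big)X^j\sqrt a\,\dd^dx=0.\label{wS}
\end{align}
The test fields $\psi$ and $X^j$ are smooth and vanish near $t_*$. A \emph{weak solution} is a tensor with components in $L^\infty_tL^1_{\mathbf x}$ and integrable initial data, which obeys these identities. The dominant energy condition implies \cite{HE}
\begin{equation}\label{DEC}
|S|\le cE,\qquad -E\,a^{ij}\le T^{ij}\le E\,a^{ij}.
\end{equation}

\begin{theorem}\label{dec}
(a) Consider a family of weak solutions, labelled by $c$, which obey the dominant energy condition together with their data. Assume that $E$ and $S^i/c^2$ are initially bounded in $L^1$, uniformly in $c$. Then $S^i=\Or(c)$ in $L^\infty_tL^1_{\mathbf x}$. Along a subsequence, $E\to e$ and $T^{ij}\to\Pi^{ij}$ as measures, and $S^i/c^2\to P^i$ as distributions. The limit solves $\mathcal E=\mathcal G_j=0$ with
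\begin{equation}\label{physical}
\Sigma^{ij}=\Pi^i=0,\qquad -e\,a^{ij}\le\Pi^{ij}\le e\,a^{ij}.
\end{equation}
(b) Every smooth solution of the four Carrollian equations arises, through \eqref{ansatz}, from a smooth and exactly conserved relativistic tensor. If \eqref{physical} holds with strict inequalities, this tensor obeys the dominant energy condition for small $c$.
\end{theorem}

\begin{proof}
(a) Take $c|b|\le1/2$, so that $E/2\le E+b_iS^i\le3E/2$. Equation \eqref{wE} with $\psi=\psi(t)$, the bounds \eqref{DEC} and Gr\"onwall's lemma bound $E$ in $L^\infty_tL^1_{\mathbf x}$, uniformly in $c$. By \eqref{DEC}, $T^{ij}$ is bounded as well and $S^i=\Or(c)$. We extract a subsequence along which $E$, $T^{ij}$ and the initial terms converge as measures. Every test field vanishing near $t_*$ has the form $nX^j$, with $X^j$ of the same kind. Hence \eqref{wS} shows that $S_j/c^2$ converges as a distribution, and we can pass to the limit in both identities.

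(b) We look for the tensor in the form
\begin{equation}
E=e+E',\qquad S^i=\Pi^i+c^2P^i+cV^i,\qquad T^{ij}=-c^{-2}\Sigma^{ij}+\Pi^{ij}+E'a^{ij}.
\end{equation}
Owing to the Carrollian equations, \eqref{exE} and \eqref{exS} reduce to
\begin{equation}
\begin{aligned}
(n+2\theta)E'+c(\hn_i+2\varphi_i)V^i&=-c^2(\hn_i+2\varphi_i)P^i,\\
(n+\theta)V_j+c(\hd_j+2\varphi_j)E'+2c^2V^i\varpi_{ij}&=-2c^3P^i\varpi_{ij}.
\end{aligned}
\end{equation}
We solve this symmetric system with zero data by Lemma \ref{smooth}. The solution vanishes at $c=0$, and by uniqueness $E'$ is even and $V^i$ is odd in $c$. Thus $E'=\Or(c^2)$, and the second equation then gives $V^i=\Or(c^3)$. This is \eqref{ansatz}.

Under the last hypothesis, the orthonormal components of the tensor tend uniformly to $\mathrm{diag}(e,\Pi_{AB})$. This limit is strictly positive on all pairs of future null vectors. The property persists for small $c$, and implies the dominant energy condition.
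\end{proof}

The vanishing of the energy flux is known as a consequence of Carrollian boost invariance \cite{dB}. Here it follows from the energy condition alone. In particular, a Carrollian fluid with non-zero $\Sigma^{ij}$ or $Q^i$ is never the limit of matter with bounded energy that obeys this condition.

\subsection{Perfect fluids with shocks and vacuum}

For perfect fluids much more can be said. We describe the equation of state by a function $\varepsilon(s)$ of the entropy density $s\ge0$, continuous, smooth for $s>0$, and with $\varepsilon(0)=0$. Then $T=\varepsilon'(s)>0$, $w=Ts$ and $p=w-\varepsilon$. We assume that $k=\dd p/\dd\varepsilon=sT'/T$ satisfies
\begin{equation}\label{eos}
0<k_0\le k(s)\le1,\qquad |s\,k'(s)|\le k_1 ,
\end{equation}
for some constants $k_0$ and $k_1$. This covers all laws $p=k\varepsilon$ with $0<k\le1$. With $u=\gamma n+c\,v^i\hd_i$,
\begin{equation}
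E=\varepsilon+wv^2,\qquad S^i=c\,w\gamma v^i,\qquad T^{ij}=p\,a^{ij}+w\,v^iv^j .
\end{equation}
A weak solution of this form is \emph{admissible} if it obeys the second law
\begin{equation}\label{second}
(n+\theta)\nu+c\,(\hn_i+\varphi_i)(s\,v^i)\ge0,\qquad \nu=\gamma s,
\end{equation}
in the weak sense, initial term included. We assume no pointwise bound on $s$ or $v$, and no uniqueness.

The Carrollian equation $\mathcal E=0$ reads $(n+\theta)\bar s=0$, and is solved by
\begin{equation}\label{sbar}
\bar s(t,\mathbf x)=s_0(\mathbf x)\sqrt{a(0,\mathbf x)/a(t,\mathbf x)} .
\end{equation}
Bars will denote quantities evaluated at $\bar s$. The distance to this solution is measured by the relative energy
\begin{equation}\label{R}
R=E-\bar\varepsilon-\bar T(\nu-\bar s).
\end{equation}
It is non-negative, and comparable to $(s-\bar s)^2+v^2$ for bounded states away from vacuum.

\begin{theorem}\label{weak}
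Consider any family of admissible weak solutions, labelled by $c$.

(a) Assume that at $t=0$, $\varepsilon\to\varepsilon(s_0)$ and $wv^2\to0$ in $L^1$. Then $E\to\bar\varepsilon$ and $T^{ij}\to\bar p\,a^{ij}$ strongly in $L^\infty_tL^1_{\mathbf x}$. If $S^i/c^2$ converges initially as a distribution, it converges on the slab to the unique distribution $P^i$ that solves $\mathcal G_j=0$ with the limiting data.

(b) Assume that $s_0$ lies between two positive constants, and that $\|s_0(\cdot+h)-s_0\|_{L^2}\le C|h|^\alpha$ in local charts, with $0<\alpha\le1$. If the data are $s=s_0$ and $|v|\le Cc$, then
\begin{equation}\label{rate}
\int_\Sp R\,\sqrt a\,\dd^dx\le C'c^{2\alpha}\qquad\text{for almost every }t\in[0,t_*].
\end{equation}
\end{theorem}

\begin{proof}
We use the following inequalities, proved in App.~\ref{relative}, where $F^i=S^i-c\,\bar Ts\,v^i$ and $C$ depends only on $k_0$ and $k_1$:
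\begin{align}
wv^2\le2R,\qquad |F|&\le cR,\label{i1}\\
\big|p-\bar p-\bar k\bar T(\nu-\bar s)\big|&\le CR,\label{i2}\\
\bar T|\nu-\bar s|+\bar Ts|v|+|E-\bar\varepsilon|+|p-\bar p|&\le C\big(R+\sqrt{\bar wR}\big).\label{i3}
\end{align}

Suppose first that the reference solution $\bar s$ is smooth and positive. Then $n\bar T=-\bar k\theta\bar T$ and $n\bar p=-\bar k\theta\bar w$. Since $R=E+\bar p-\bar T\nu$, subtracting $\bar T$ times \eqref{second} from \eqref{exE} gives, in the weak sense,
\begin{equation}\label{relin}
(n+\theta)R+(\hn_i+\varphi_i)F^i\le-\theta\big(p-\bar p-\bar k\bar T(\nu-\bar s)\big)-wK_{ij}v^iv^j-\varphi_iS^i-c\,s\,v^i\hd_i\bar T .
\end{equation}
By \eqref{i1}--\eqref{i3}, the right-hand side is at most
\begin{equation}
CR+cC\Lambda\big(R+\sqrt{\bar wR}\big),\qquad \Lambda=1+|\hd\ln\bar s| ,
\end{equation}
where $C$ now depends also on the background, but not on $\bar s$. Let $\mathcal R(t)=\int_\Sp(R+b_iF^i)\sqrt a\,\dd^dx$, which is comparable to $\|R\|_{L^1}$ when $c|b|\le1/2$. We integrate \eqref{relin} and use $2c\Lambda\sqrt{\bar wR}\le R+c^2\bar w\Lambda^2$. Gr\"onwall's lemma gives
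\begin{equation}\label{gron}
\mathcal R(t)\le C\exp\big(C(1+c\sup\Lambda)\big)\Big(\mathcal R(0)+c^2\sup_t\|\bar w\Lambda^2\|_{L^1}\Big).
\end{equation}

(a) Choose a smooth positive $s_0^\delta$ with $\|\varepsilon(s_0^\delta)-\varepsilon(s_0)\|_{L^1}\le\delta\le1$, and use the corresponding solution $\bar s^\delta$ as reference. At $t=0$ we have $R\le wv^2+|\varepsilon-\bar\varepsilon^\delta|$, see \eqref{i4}. Letting $c\to0$ in \eqref{gron} at fixed $\delta$ gives $\limsup\|R\|_{L^\infty_tL^1_{\mathbf x}}\le C\delta$. By \eqref{i1} and \eqref{i3}, $E$ and $T^{ij}$ are then asymptotically within $C\sqrt\delta$ of $\bar\varepsilon^\delta$ and $\bar p^\delta a^{ij}$. The equation $n\bar\varepsilon=-\theta(\bar\varepsilon+\bar p)$ is globally Lipschitz in $\bar\varepsilon$, so that $\|\bar\varepsilon^\delta-\bar\varepsilon\|_{L^1}\le C\delta$ at all times, and likewise for the pressure. We conclude by letting $\delta\to0$. The statement on $P^i$ follows from \eqref{wS}, as in Theorem \ref{dec}.

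(b) Let $s_0^c$ be a mollification of $s_0$ at scale $c$, and $\bar s^c$ the corresponding solution. Then
\begin{equation}
\|s_0^c-s_0\|_{L^2}\le Cc^\alpha,\qquad \|\partial s_0^c\|_{L^2}\le Cc^{\alpha-1},\qquad \|\partial s_0^c\|_{L^\infty}\le C/c .
\end{equation}
With $\bar s^c$ as reference, $\mathcal R(0)\le Cc^{2\alpha}$, and \eqref{gron} gives $\|R[\bar s^c]\|_{L^1}\le Cc^{2\alpha}$. Finally,
\begin{equation}
R[\bar s]-R[\bar s^c]=\bar\varepsilon^c-\bar\varepsilon-\bar T(\bar s^c-\bar s)+(\bar T^c-\bar T)(\nu-\bar s^c).
\end{equation}
By \eqref{i3}, this is at most $C\big(|\bar s^c-\bar s|^2+R[\bar s^c]\big)$, which proves \eqref{rate}.
\end{proof}

The Carrollian equations thus remain valid when the ansatz \eqref{ansatz} does not. Across a jump of the pressure, for example, $P^i$ develops a Dirac distribution, and $\beta^i$ is no longer a function.

\section{Examples}\label{examples}

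We first apply Theorem \ref{main} to an explicit dissipative theory. We then use perfect fluids on simple spaces to test the limits of our statements.

\subsection{Israel--Stewart fluids}\label{exIS}

Consider a neutral fluid with $Z=(\varepsilon,\tau_{\mu\nu},q_\mu)$ and $T^{\mu}{}_{\nu}=\varepsilon u^\mu u_\nu+p\,h^\mu{}_\nu+\tau^\mu{}_\nu+u^\mu q_\nu+q^\mu u_\nu$, where $h$ is the transverse projector. A dot and $\nabla^\perp$ denote the projected derivatives along and transverse to $u$. With $\Theta$ the expansion and $\sigma_{\mu\nu}$ the shear of $u$, the equations are
\begin{equation}\label{IS}
\begin{aligned}
\dot\varepsilon+(wh+\tau):\nabla^\perp u+\nabla^\perp\!\cdot q+2q\cdot\dot u&=0,\\
(wh+\tau)\,\dot u+\dot q+\nabla^\perp p+\nabla^\perp\!\cdot\tau+\Theta q+q\cdot\nabla^\perp u&=0,\\
t_1\big(\dot\tau_{\mu\nu}+\lambda\Theta\tau_{\mu\nu}\big)+\tau_{\mu\nu}&=-2\eta\sigma_{\mu\nu}-\zeta\Theta h_{\mu\nu},\\
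t_2\,\dot q+q&=-\kappa\big(\nabla^\perp T+T\dot u\big).
\end{aligned}
\end{equation}
The coefficients are functions of $\varepsilon$, the relaxation times $t_1,t_2$ are positive, and the conductivity in ordinary units is $c^2\kappa$. A state is regular exactly when $(w-\kappa T/t_2)h+\tau$ is invertible.

\subsubsection*{The Carrollian system}

In the variables of Sec.~\ref{theories} we write $\tau=-\Xi+\Or(c^2)$, $v=c\beta+\Or(c^3)$ and $q=c\pi+\Or(c^3)$. Then $\nabla^\perp_jT=c(\hd_jT+\beta_jnT)$ and $\dot u_j=c(\varphi_j+n\beta_j)$, up to $\Or(c^3)$. The orders $c^0$ and $c^1$ of \eqref{IS} give
\begin{equation}\label{CIS}
\begin{aligned}
n\varepsilon+w\theta&=\Xi^{ij}K_{ij},\\
t_1\big(\hat D_t+\lambda\theta\big)\Xi_{ij}+\Xi_{ij}&=2\eta\,\xi_{ij}+\zeta\theta\,a_{ij},\\
(n+\theta)\big(w\beta_j-\Xi_{jk}\beta^k+\pi_j\big)&=-\hd_jp-w\varphi_j+(\hn_i+\varphi_i)\Xi^i{}_j,\\
t_2\hat D_t\pi_j+\pi_j&=-\kappa\big(\hd_jT+T\varphi_j+n(T\beta_j)\big).
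\end{aligned}
\end{equation}
The first two lines determine $\varepsilon$ and $\Xi_{ij}$, after which the last two are linear in $\beta_j$ and $\pi_j$. The first and third lines are $\mathcal E=\mathcal G_j=0$, with the momenta \eqref{dict}. Setting $t_1=t_2=0$ formally gives first-order laws of the type found in \cite{CMPPS}.\footnote{The two expressions displayed there for the first-order heat current contain $\beta_j\,nT$ and $T\,n\beta_j$, respectively. Both terms are present.}

When the coefficients and the background are analytic, Theorem \ref{main}(b) shows that every analytic solution of \eqref{CIS} along which $(w-\kappa T/t_2)a_{ij}-\Xi_{ij}$ is invertible is the first term of a convergent series solving \eqref{IS}.

\subsubsection*{Smooth data}

Take the Landau frame, $q=0$ and $\kappa=0$, and choose $\lambda=k=\dd p/\dd\varepsilon$. The total stress $\mathcal P=ph+\tau$ obeys $\dot{\mathcal P}+\mathcal C:\nabla^\perp u=-\tau/t_1$, where
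\begin{equation}
\mathcal C=k\,(w\,h\otimes h+h\otimes\tau+\tau\otimes h)+\frac{2\eta\,\mathsf Q+\zeta\,h\otimes h}{t_1},
\end{equation}
and $\mathsf Q$ projects onto traceless symmetric tensors. The operator $\mathcal C$ is symmetric on symmetric tensors. When it is invertible, \eqref{IS} is equivalent to
\begin{equation}
\begin{gathered}
\mathcal C^{-1}\dot{\mathcal P}+\mathrm{sym}\,\nabla^\perp u=-\mathcal C^{-1}\tau/t_1,\qquad
(wh+\tau)\,\dot u+\nabla^\perp\!\cdot\mathcal P=0,\\
\ell(\dot\varepsilon,\dot{\mathcal P})\equiv\dot\varepsilon-(wh+\tau):\mathcal C^{-1}\dot{\mathcal P}=(wh+\tau):\mathcal C^{-1}\tau/t_1 .
\end{gathered}
\end{equation}
Multiplying the last equation by the linear form $\ell$ and adding it to the others, we obtain \eqref{theory} with symmetric $N^A$ and $M=\ell\otimes\ell+\mathcal C^{-1}+(wh+\tau)$. All states with $\mathcal C>0$ and $wh+\tau>0$ are thus hyperbolic, and Theorem \ref{main}(a) applies to smooth data.

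This model also realizes the case $m=1$. Let $p=k\varepsilon$ with constant $k>0$, let $t_1$ be constant, and take constant viscosities $\eta=\eta^{\mathrm C}/c^2+\tilde\eta$ and $\zeta=\zeta^{\mathrm C}/c^2+\tilde\zeta$, with $\eta^{\mathrm C}>0$ and $\zeta^{\mathrm C}\ge0$. In the variables $c^2\varepsilon$ and $c^2\tau$ the system keeps its form, with viscosities $c^2\eta$ and $c^2\zeta$. On a background with $K_{ij}=0$, start from a finite $\varepsilon$ and from $c^2\tau=\sigma_0(\mathbf x)h$ with $\sigma_0>0$. Equation \eqref{ode} gives
\begin{equation}
e_{-1}=0,\qquad \Sigma_{ij}=-\sigma_0\exp\Big(-\frac1{t_1}\int_0^t\Omega\,\dd t'\Big)\,a_{ij},
\end{equation}
and these states are hyperbolic. The four Carrollian equations therefore hold in the limit, on any finite time interval, with $\Sigma_{ij}\neq0$.

\subsection{Flat and inflating spaces}

\subsubsection*{Flat space}

Take a flat torus with $\Omega=1$ and $b_i=0$, and a perfect fluid with $p=k\varepsilon$, $0<k<1$, initially at rest. The Carrollian solution is $\varepsilon=\varepsilon_0(\mathbf x)$, $w\beta_j=-t\,\partial_jp_0$, and exists for all times. The relativistic solution is $y_1(ct,\mathbf x)$, where $y_1$ is the solution for $c=1$. This has three consequences.
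\begin{itemize}
\item Equation \eqref{exE} gives $E=\varepsilon_0+\frac12c^2t^2\Delta p_0+\Or(c^4)$, so the rate $c^2$ in Theorem \ref{main} is optimal. For non-constant plane-symmetric data of small amplitude, $y_1$ forms a shock in finite time \cite{Lax}. The relativistic lifespan is then exactly proportional to $1/c$, so $c_0$ must depend on $t_*$.
\item The coefficient of $(ct)^{2j}$ in $E$ is $k^j\Delta^j\varepsilon_0/(2j)!$, plus terms involving only derivatives of $\varepsilon_0$ of order less than $2j$. By Borel's lemma, the Taylor coefficients of a smooth $\varepsilon_0$ at a point can be chosen recursively so that the series diverges there for all $ct\neq0$. Analyticity cannot be replaced by smoothness in Theorem \ref{main}(b).
\item The rate \eqref{rate} is attained for $\alpha=1$, since $R\ge wv^2/2$ is of order $c^2$ in the smooth flow above. It is also attained for $\alpha=1/2$. Indeed, plane-symmetric piecewise constant data with small jumps evolve into self-similar waves \cite{ST}, for which $\int R$ is a positive multiple of $ct$ until they meet.
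\end{itemize}

\subsubsection*{Inflating space}

Let $\Omega=1$, $b_i=0$ and $a_{ij}=L(t)^2\tilde a_{ij}(\mathbf x)$, with $L(0)=1$, $L'\ge0$ and $L\to\infty$. Take $p=k\varepsilon$, and $s_0$ smooth and positive. Here $\bar\varepsilon$ decays as $L^{-d(1+k)}$, so the relevant measure of the error is
\begin{equation}
\hat{\mathcal R}=L^{d(1+k)}\int_\Sp R\,\sqrt{\tilde a}\,\dd^dx .
\end{equation}
For this equation of state, $p-\bar p-k\bar T(\nu-\bar s)=k(R-wv^2)$, and the right-hand side of \eqref{relin} becomes
\begin{equation}
-k\theta R+\Big(k-\frac1d\Big)\theta\,wv^2-c\,s\,v^i\partial_i\bar T .
\end{equation}
The first term is absorbed by the normalization of $\hat{\mathcal R}$. The second is non-positive if $k\le1/d$. The third is controlled by \eqref{i3}, since $|\partial\ln\bar T|\le C/L$. In terms of the comoving light horizon $\chi(t)=c\int_0^t\dd t'/L$, we find $\dd\hat{\mathcal R}\le C\big(\hat{\mathcal R}+\hat{\mathcal R}^{1/2}\big)\dd\chi$, hence
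\begin{equation}
\hat{\mathcal R}(t)^{1/2}\le\exp(C\chi)\,\big(\hat{\mathcal R}(0)^{1/2}+C\chi\big),
\end{equation}
with $C$ independent of $t$ and $c$. Suppose that $k\le1/d$ and $\int_0^\infty\dd t/L<\infty$. Then every global admissible weak solution with data $s=s_0$, $v=\Or(c)$ satisfies $\hat{\mathcal R}=\Or(c^2)$ \emph{uniformly for all times}, however large the inhomogeneity of $s_0$.

The bound on $k$ is sharp. For a homogeneous flow on a flat torus, the conservation of entropy and momentum shows that $L^d\gamma s$ and $LT|v|$ are constant. Therefore $|v|\gamma^{-k}$ is proportional to $L^{dk-1}$. If $1/d<k<1$, any non-zero initial velocity grows without bound. Since $R\ge wv^2/2\ge\bar w\,v^2/(2\gamma^2)$, $\hat{\mathcal R}$ eventually becomes of order one for every $c>0$. The same threshold is familiar from the stability of cosmological fluids \cite{Rendall,Speck}.

\section{Conclusions}

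We have shown that Carrollian hydrodynamics describes actual relativistic flows at small $c$. For the theories \eqref{theory}, the ansatz of \cite{CMPPS} is needed only at the initial time, together with the constraint $\mathcal F=0$ when the stress is singular. The dynamics then produces the whole expansion in $c^2$. For perfect fluids the limit requires only the conservation laws, the second law and finite energy.

The four Carrollian equations do not all have the same status. The energy and momentum equations govern the limit of any matter obeying the dominant energy condition. The other two become non-trivial only when this condition is violated, as it is for the Carrollian sound waves of Theorem \ref{sound}.

Some questions remain open. The acausal first-order theories of Eckart and of Landau and Lifshitz, with their viscous terms, are not covered by Theorem \ref{main}. Theories which are strongly but not symmetric hyperbolic are covered only for analytic data. Theorem \ref{weak} applies to all admissible weak solutions but does not assert their existence, and extending it to dissipative fluids is a natural next step.

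\appendix

\section{Connection and existence lemmas}

\subsection{The Levi--Civita connection}\label{conn}

The frame $n,\hd_i$ obeys $[n,\hd_i]=\varphi_in$ and $[\hd_i,\hd_j]=2\varpi_{ij}n$. Koszul's formula gives
\begin{equation}\label{koszul}
\begin{aligned}
\nabla_nn&=c^2\varphi^i\hd_i,&\qquad \nabla_{\hd_i}n&=\big(K_i{}^j+c^2\varpi_i{}^j\big)\hd_j,\\
\nabla_n\hd_i&=\nabla_{\hd_i}n+\varphi_in,&\qquad \nabla_{\hd_i}\hd_j&=\hat\gamma^k_{ij}\hd_k+\big(c^{-2}K_{ij}+\varpi_{ij}\big)n .
\end{aligned}
\end{equation}
In particular $\mathrm{div}\,n=\theta$ and $\mathrm{div}(V^i\hd_i)=(\hn_i+\varphi_i)V^i$. Equations \eqref{exE} and \eqref{exS} follow by applying $\mathrm{div}(X\otimes X')=(\mathrm{div}X)X'+\nabla_XX'$ to \eqref{decomp}.

In the frame $\ee_0=n$, $\ee_A=c\,\hat\ee_A$, with $\hn_A\hat\ee_B=\hat\omega_{AB}{}^C\hat\ee_C$, the negative power of $c$ disappears:
\begin{equation}\label{frameconn}
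\begin{aligned}
\nabla_{\ee_0}\ee_0&=c\,\varphi^A\ee_A,&\qquad \nabla_{\ee_A}\ee_0&=\big(K_A{}^B+c^2\varpi_A{}^B\big)\ee_B,\\
\nabla_{\ee_0}\ee_A&=c\,\varphi_A\ee_0+c^2\varpi_A{}^B\ee_B,&\qquad \nabla_{\ee_A}\ee_B&=c\,\hat\omega_{AB}{}^C\ee_C+\big(K_{AB}+c^2\varpi_{AB}\big)\ee_0 .
\end{aligned}
\end{equation}

\subsection{Dependence of the solutions on $c$}\label{lemmas}

We rely on the following standard result \cite{Kato,Majda,Taylor}. On a compact manifold of dimension $D$, a quasilinear symmetric hyperbolic system with smooth coefficients and data has a unique local smooth solution. This solution can be continued as long as its values stay in a compact subset of the domain of hyperbolicity and its $H^\ell$ norm stays bounded, for one integer $\ell>D/2+1$.

\begin{lemma}\label{smooth}
Consider a system $B^0\partial_ty+A^i\partial_iy=f$ for a section of a vector bundle over $\Sp$, with $B^0$ and $A^i$ symmetric. Assume that $B^0$, $A^i$, $f$ are smooth in $(t,\mathbf x,y,c)$ and that the data are smooth in $(\mathbf x,c)$. Suppose that at $c=0$ there is a smooth solution $\bar y$ on $[0,t_*]$, along which $B^0>0$. Then, for small $|c|$, the solution exists on $[0,t_*]$, is unique, and is smooth in $(t,\mathbf x,c)$.
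\end{lemma}

\begin{proof}
We set $c=\delta\sin\vartheta$ and regard $\vartheta$ as an extra space coordinate. The difference $U=y-\bar y$ solves a symmetric hyperbolic system on $\Sp\times S^1$,
\begin{equation}
B^0\partial_tU+A^i\partial_iU=G(t,\mathbf x,U,c),\qquad G(t,\mathbf x,0,0)=0 .
\end{equation}
Fix an integer $\ell>(d+1)/2+1$. Choose $\rho>0$ so small that, for small $\delta$, the bound $\|U\|_{H^\ell}\le\rho$ keeps $y$ in a compact set where $B^0>0$. While this bound holds, Moser's inequalities give $\|G\|_{H^\ell}\le C(\|U\|_{H^\ell}+\delta)$. They also bound in $L^2$ the commutators $[\nabla^j,(B^0)^{-1}A^i]\partial_iU$, $j\le\ell$, by $C\|U\|_{H^\ell}$, where $\nabla$ is any fixed connection. The equation itself bounds $\partial_tU$ pointwise. All constants are independent of $\delta$.

The energy $\mathcal N=\sum_{j\le\ell}\int B^0(\nabla^jU,\nabla^jU)$ is equivalent to $\|U\|^2_{H^\ell}$. After an integration by parts, which uses the symmetry of $A^i$, it obeys
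\begin{equation}
\frac{\dd\mathcal N}{\dd t}\le C(\mathcal N+\delta^2),\qquad \mathcal N(0)\le C\delta^2 .
\end{equation}
Hence $\|U\|_{H^\ell}\le C'\delta$ up to the time $t_*$. For $C'\delta<\rho$ the assumed bound is never saturated, and the solution continues to $t_*$ as a smooth function of $(t,\mathbf x,\vartheta)$. The system contains no derivative in $\vartheta$, so its restriction to each $\vartheta$ is the solution for $c=\delta\sin\vartheta$. Taking $|\vartheta|<\pi/2$ proves the claim.
\end{proof}

\begin{lemma}\label{analytic}
Consider $\partial_ty=f+cA^i\partial_iy$, with $f$ and $A^i$ real analytic in $(t,\mathbf x,y,c)$, and data $y_0$ real analytic in $(\mathbf x,c)$. Suppose that the solution at $c=0$ exists on $[0,t_*]$. Then, for small $|c|$, there is a unique analytic solution on $[0,t_*]\times\Sp$. It is the sum of a uniformly convergent power series in $c$.
\end{lemma}

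\begin{proof}
We work in a chart centred at an arbitrary point of $\Sp$. Let $\Phi(t,\mathbf x,\cdot)$ be the flow of the ordinary differential equation obtained at $c=0$. It is holomorphic, with invertible differential, for $t$ in a bounded convex complex neighbourhood of $[0,t_*]$ and for the other arguments near their initial values. The substitution $y=\Phi(t,\mathbf x,y_0(\mathbf x,c)+V)$ removes the terms of order $c^0$:
\begin{equation}\label{slow}
\partial_tV=c\,\big(H+H^i\partial_iV\big),\qquad V|_{t=0}=0 .
\end{equation}
There are $\rho$ and $C_0$ such that the entries of $H$ and $H^i$ are holomorphic and bounded by $C_0$ when $|x^i|$, $|c|$ and the $D$ components $|V^\alpha|$ are at most $\rho$. As power series in $(\mathbf x,V,c)$ they are then majorized, uniformly in $t$, by
\begin{equation}
\frac{C_0}{(1-c/\rho)\big(1-(X+\sum_\alpha V^\alpha)/\rho\big)},\qquad X=\sum_ix^i .
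\end{equation}

Equation \eqref{slow} determines the coefficients of $V=\sum_{j\ge1}c^jV_j(t,\mathbf x)$ recursively. The recursion involves only sums, products, derivatives in $\mathbf x$, and integration along the segment from $0$ to $t$. By induction on $j$, each $V^\alpha$ is majorized, as a series in $(c,\mathbf x)$, by $\mathcal W\big(c|t|/(1-c/\rho),X\big)$. Here $\mathcal W(\tau,X)$ is the solution of
\begin{equation}
\partial_\tau\mathcal W=\frac{C_0\,(1+dD\,\partial_X\mathcal W)}{1-(X+D\mathcal W)/\rho},\qquad \mathcal W(0,X)=0 .
\end{equation}
By the Cauchy--Kovalevskaya theorem, $\mathcal W$ is analytic near the origin, and its Taylor coefficients are non-negative. Since $t$ is bounded, the series for $V$ converges uniformly for small $|c|$ and $|\mathbf x|$, and its sum solves \eqref{slow}.

The formal series for $y$ is unique, so the sums obtained in different charts agree on overlaps. Compactness of $\Sp$ gives a common radius of convergence. An analytic solution is unique because the equation fixes all its time derivatives at $t=0$.
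\end{proof}

\section{Inequalities for the relative energy}\label{relative}

We prove \eqref{i1}--\eqref{i3} for $s,\bar s>0$; the vacuum cases follow by continuity. Conditions \eqref{eos} imply
\begin{equation}\label{scal}
x\le\frac{T(xs)}{T(s)}\le x^{k_0}\quad(x\le1),\qquad \frac{T(xs)}{T(s)}\ge x^{k_0}\quad(x\ge1),\qquad |p''|\le C\varepsilon'',
\end{equation}
the last because $p''=(k+sk'/k)\,\varepsilon''$. We split $R=R_1+R_2$, with
\begin{equation}
R_1=E-\varepsilon(\nu),\qquad R_2=\varepsilon(\nu)-\bar\varepsilon-\bar T(\nu-\bar s).
\end{equation}

\subsubsection*{The kinetic part}

At fixed $\nu$, with $s=\nu/\gamma$ and $E=T\nu\gamma-p$,
\begin{equation}
\frac{\partial E}{\partial\gamma}=T\nu\Big(1-k+\frac k{\gamma^2}\Big)\ge\frac{T\nu}{\gamma^2}=-\frac{\partial\varepsilon}{\partial\gamma}.
\end{equation}
Integrating from $\gamma=1$, and using $0<k\le1$, we obtain
\begin{equation}\label{kin}
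0\le p(\nu)-p(s)\le\varepsilon(\nu)-\varepsilon(s)\le R_1,\qquad wv^2=E-\varepsilon(s)\le2R_1 .
\end{equation}

\subsubsection*{The thermal part}

The term $R_2$ is non-negative by convexity of $\varepsilon$, so \eqref{kin} gives the first bound in \eqref{i1}. Taylor's formula and \eqref{scal} give $|p(\nu)-\bar p-\bar k\bar T(\nu-\bar s)|\le CR_2$. Together with \eqref{kin}, this is \eqref{i2}. Moreover,
\begin{equation}
R_2\ge\bar w\int_1^{\nu/\bar s}\big(x^{k_0}-1\big)\,\dd x\ge\frac{\bar w}{C}\min\Big(\Big|\frac\nu{\bar s}-1\Big|,\Big|\frac\nu{\bar s}-1\Big|^2\Big),
\end{equation}
whence $\bar T|\nu-\bar s|\le C(R_2+\sqrt{\bar wR_2})$. The bounds on $|E-\bar\varepsilon|$ and $|p-\bar p|$ in \eqref{i3} then follow from \eqref{R} and \eqref{i2}.

For the remaining term of \eqref{i3}, let $s_-=\min(\nu,\bar s)$, so that $s|v|\le|\nu-\bar s|+s_-|v|/\gamma$. By \eqref{scal}, $(\bar Ts_-)^2\le\bar w\,w(s_-)\le\bar w\,w(\nu)$ and $w(\nu)\le\gamma^2w(s)$. Therefore $(\bar Ts_-|v|/\gamma)^2\le\bar w\,wv^2\le2\bar wR_1$, which completes \eqref{i3}.

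We also need an upper bound on $R$. For $s\le\bar s$, Eq.~\eqref{scal} gives $\bar T(\bar s-s)\le2(\bar\varepsilon-\varepsilon)$. Since $\nu\ge s$, we find for either sign of $s-\bar s$
\begin{equation}\label{i4}
R\le wv^2+\varepsilon-\bar\varepsilon-\bar T(s-\bar s)\le wv^2+|\varepsilon-\bar\varepsilon| .
\end{equation}

\subsubsection*{The flux}

The bound $|F|\le cR$ says that the relative-energy current is causal, a property whose link with thermodynamic stability was pointed out in \cite{GAH}. Here it can be checked directly. We have $R=s\gamma(T\gamma-\bar T)+\bar p-p$ and $F^i=c\,s(T\gamma-\bar T)v^i$. With $x=\gamma\pm|v|$, so that $2\gamma=x+1/x$,
\begin{equation}
R\pm s(T\gamma-\bar T)|v|=\frac w2(x^2+1)-\bar Ts\,x+\bar p-p\ \ge\ \bar p-p-\frac{s}{2T}\big(\bar T^2-T^2\big).
\end{equation}
The right-hand side is non-negative because $p$ is a convex function of $T^2$. Indeed, its derivative $s/(2T)$ is non-decreasing when $k\le1$.

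\begin{thebibliography}{99}

\bibitem{CMPPS} L. Ciambelli, C. Marteau, A.C. Petkou, P.M. Petropoulos and K. Siampos, \emph{Covariant Galilean versus Carrollian hydrodynamics from relativistic fluids}, Class. Quant. Grav. \textbf{35} (2018) 165001, arXiv:1802.05286.

\bibitem{CM} L. Ciambelli and C. Marteau, \emph{Carrollian conservation laws and Ricci-flat gravity}, Class. Quant. Grav. \textbf{36} (2019) 085004, arXiv:1810.11037.

\bibitem{PPRS} A.C. Petkou, P.M. Petropoulos, D. Rivera-Betancour and K. Siampos, \emph{Relativistic fluids, hydrodynamic frames and their Galilean versus Carrollian avatars}, JHEP \textbf{09} (2022) 162, arXiv:2205.09142.

\bibitem{FJ} L. Freidel and P. Jai-akson, \emph{Carrollian hydrodynamics from symmetries}, Class. Quant. Grav. \textbf{40} (2023) 055009, arXiv:2209.03328.

\bibitem{dB} J. de Boer, J. Hartong, N.A. Obers, W. Sybesma and S. Vandoren, \emph{Carroll symmetry, dark energy and inflation}, Front. Phys. \textbf{10} (2022) 810405, arXiv:2110.02319.

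\bibitem{AH} J. Armas and E. Have, \emph{Carrollian fluids and spontaneous breaking of boost symmetry}, arXiv:2308.10594.

\bibitem{KMSS} K.S. Kolekar, T. Mandal, A. Shukla and P. Soni, \emph{Hydrodynamics in the Carrollian regime}, arXiv:2409.18763.

\bibitem{CFPV} V. Chabirand, A. Fiorucci, P.M. Petropoulos and M. Vilatte, \emph{Kinetic theory of Carroll hydrodynamics}, arXiv:2605.06786.

\bibitem{APST1} N. Athanasiou, P.M. Petropoulos, S. Schulz and G. Taujanskas, \emph{One-dimensional Carrollian fluids I: Carroll--Galilei duality}, arXiv:2407.05962.

\bibitem{APST2} N. Athanasiou, P.M. Petropoulos, S. Schulz and G. Taujanskas, \emph{One-dimensional Carrollian fluids II: $C^1$ blow-up criteria}, arXiv:2407.05971.

\bibitem{PST} P.M. Petropoulos, S. Schulz and G. Taujanskas, \emph{One-dimensional Carrollian fluids III: global existence and weak continuity in $L^\infty$}, arXiv:2407.05972.

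\bibitem{Oliynyk} T.A. Oliynyk, \emph{The Newtonian limit for perfect fluids}, arXiv:0810.3744; \emph{Post-Newtonian expansions for perfect fluids}, arXiv:0810.3752.

\bibitem{CS} G.-Q. Chen and M. Schrecker, \emph{Global entropy solutions and Newtonian limit for the relativistic Euler equations}, arXiv:2002.01438.

\bibitem{Kato} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. \textbf{58} (1975) 181.

\bibitem{Majda} A. Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, 1984, Chap.~2.

\bibitem{Taylor} M.E. Taylor, \emph{Partial differential equations III}, Springer, 1996, Chap.~16.

\bibitem{Dafermos} C.M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. \textbf{70} (1979) 167.

\bibitem{DiPerna} R.J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws}, Indiana Univ. Math. J. \textbf{28} (1979) 137.

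\bibitem{SB} D.S. Salopek and J.R. Bond, \emph{Nonlinear evolution of long-wavelength metric fluctuations in inflationary models}, Phys. Rev. D \textbf{42} (1990) 3936.

\bibitem{GL1} R. Geroch and L. Lindblom, \emph{Dissipative relativistic fluid theories of divergence type}, Phys. Rev. D \textbf{41} (1990) 1855.

\bibitem{GL2} R. Geroch and L. Lindblom, \emph{Causal theories of dissipative relativistic fluids}, Annals Phys. \textbf{207} (1991) 394.

\bibitem{IS} W. Israel and J.M. Stewart, \emph{Transient relativistic thermodynamics and kinetic theory}, Annals Phys. \textbf{118} (1979) 341.

\bibitem{BDN} F.S. Bemfica, M.M. Disconzi and J. Noronha, \emph{Causality and existence of solutions of relativistic viscous fluid dynamics with gravity}, Phys. Rev. D \textbf{98} (2018) 104064.

\bibitem{Kovtun} P. Kovtun, \emph{First-order relativistic hydrodynamics is stable}, JHEP \textbf{10} (2019) 034.

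\bibitem{HE} S.W. Hawking and G.F.R. Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973, Sec.~4.3.

\bibitem{Lax} P.D. Lax, \emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. \textbf{5} (1964) 611.

\bibitem{ST} J. Smoller and B. Temple, \emph{Global solutions of the relativistic Euler equations}, Commun. Math. Phys. \textbf{156} (1993) 67.

\bibitem{Rendall} A.D. Rendall, \emph{Asymptotics of solutions of the Einstein equations with positive cosmological constant}, Annales Henri Poincar\'e \textbf{5} (2004) 1041.

\bibitem{Speck} J. Speck, \emph{The stabilizing effect of spacetime expansion on relativistic fluids with sharp results for the radiation equation of state}, Arch. Rational Mech. Anal. \textbf{210} (2013) 535.

\bibitem{GAH} L. Gavassino, M. Antonelli and B. Haskell, \emph{Thermodynamic stability implies causality}, Phys. Rev. Lett. \textbf{128} (2022) 010606.

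\end{thebibliography}

\end{document}
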